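\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem*{question*}{Question}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}

\begin{document}

\title[Nadler-Quinn problem, countable and Suslinean sets]{The Nadler-Quinn problem for\\countable sets and Suslinean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F15, 54C25; Secondary 54F50}
\keywords{Plane embeddings; accessible point; arc-like continuum; Suslinean continuum}

\begin{abstract}
We prove that any countable subset of an arc-like continuum $X$ is accessible in some plane embedding of $X$, answering a question of Anu\v{s}i\'{c} and Hoehn. The same holds for any set $Z \subseteq X$ which meets only countably many members of each family of pairwise disjoint non-degenerate subcontinua. This condition is also necessary when $Z$ is a union of non-degenerate continua. For planar circle-like continua the conclusion can fail for a single point.
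\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the sets of points of an arc-like continuum which can be reached simultaneously from its complement in the plane. Here a \emph{continuum} is a non-empty compact connected metric space, and the \emph{arc-like} continua are the inverse limits of sequences of arcs. A point $x$ of a continuum $X \subset \R^2$ is \emph{accessible} if some arc in $\R^2$ meets $X$ exactly in $x$. We say that a subset $Z$ of a continuum $X$ \emph{can be made accessible} if there is an embedding $\Omega \colon X \to \R^2$ under which every point of $\Omega(Z)$ is an accessible point of $\Omega(X)$.

In 1972, Nadler and Quinn \cite{nadler1972,nadler-quinn} asked whether each single point of an arc-like continuum can be made accessible. Ammerlaan, Anu\v{s}i\'{c} and Hoehn, building on \cite{aah1}, proved this for inverse limits of simplicial systems \cite[Theorem~5.1]{aah2}, and later for all arc-like continua \cite{aah3}. Anu\v{s}i\'{c} and Hoehn then posed the following problem.

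\begin{question*}[Question~3 of \cite{anusic-hoehn}]
Can every finite subset of an arc-like continuum be made accessible? Can every countably infinite subset?
\end{question*}

\noindent Positive answers were known for particular continua. Lewis \cite{lewis1981} treated finite subsets of the pseudo-arc, and \cite{anusic-hoehn} treats countably many composants of a Knaster continuum. Minc and Transue \cite{minc-transue} showed that the whole of an arc-like continuum can be made accessible if and only if it is \emph{Suslinean}, that is, contains no uncountable family of pairwise disjoint non-degenerate subcontinua.

We answer both parts of the Question affirmatively, and extend the answer to a theorem containing all of the existence results above. Call $Z \subseteq X$ \emph{Suslinean in $X$} if every family of pairwise disjoint non-degenerate subcontinua of $X$, each meeting $Z$, is countable. For an arbitrary arc-like continuum $X$ we prove:
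\begin{enumerate}
\item every countable subset of $X$ can be made accessible (Theorem~\ref{thm:countable});
\item more generally, so can every set which is Suslinean in $X$ (Theorem~\ref{thm:suslinean});
\item conversely, a set which can be made accessible is Suslinean in $X$ once its \emph{isolated ends} (Definition~\ref{defn:end}) are removed (Theorem~\ref{thm:converse}).
\end{enumerate}
These results determine exactly which unions of non-degenerate subcontinua, and in particular which collections of composants, can be made accessible. We do not obtain a criterion for sets with uncountably many isolated ends. We also construct a planar circle-like continuum having a point which is inaccessible in every plane embedding (Example~\ref{ex:circle}).

The strategy of factoring bonding maps to obtain a better inverse system comes from \cite{aah1,aah2}, although we use none of the theorems of those papers. The ``bridging'' of \cite{aah2} raises one factor on carefully chosen intervals. Here that factor is raised as far as possible everywhere, which handles any finite number of points at once.

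Section~\ref{sec:prelim} fixes notation and lists the classical theorems we need. Section~\ref{sec:reversals} introduces reversals, the obstruction to exposing several points together, and Section~\ref{sec:lifts} removes them from simplicial systems. Section~\ref{sec:embed} constructs the embeddings for such systems. In Section~\ref{sec:countable} we pass to all arc-like continua by means of Moore's decomposition theorem, and Section~\ref{sec:uncountable} deals with uncountable sets and gives the examples.

\section{Preliminaries}
\label{sec:prelim}

We use the following standard properties of an arc-like continuum $X$ (see \cite{bing1951,nadler1992}). If $X$ is non-degenerate, it admits maps onto $[0,1]$ with arbitrarily small fibres. Any two subcontinua of $X$ have connected intersection. If $X \subset \R^2$, no subcontinuum of $X$ separates the plane. Finally, $X$ inherits from $[0,1]$ the property
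\begin{enumerate}[label=(T), ref=(T)]
\item \label{T} among any three subcontinua with a common point, one is contained in the union of the other two.
\end{enumerate}

\subsection{Plane topology}
Quoted results are labelled by letters. Besides the Schoenflies theorem, we need three. A \emph{triod} is a continuum $T$ with a subcontinuum $N$ such that $T \smallsetminus N$ is the union of three non-empty mutually separated sets.

\begin{thmalph}[Moore \cite{moore1925}]
\label{thm:moore}
The quotient of $\R^2$ by an upper semi-continuous decomposition into continua which do not separate $\R^2$ is homeomorphic to $\R^2$.
\end{thmalph}

\begin{thmalph}[Moore \cite{moore1928,moore1962}]
\label{thm:triods}
Every family of pairwise disjoint triods in $\R^2$ is countable.
\end{thmalph}

\begin{thmalph}[see {\cite[Chapter~2]{pommerenke}}]
\label{thm:rays}
Let $X \subset \R^2$ be a non-degenerate continuum which does not separate the plane, and let $\Phi$ map the open unit disk conformally onto $(\R^2 \cup \{\infty\}) \smallsetminus X$. Then each accessible point of $X$ is the limit of $\Phi$ along some radius.
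\end{thmalph}

\subsection{Simplicial systems}
A \emph{path} is a non-empty finite set $P$ of consecutive integers, its \emph{vertices}. Two consecutive vertices span an \emph{edge}, and $|P|$ denotes the real interval $[\min P,\max P]$. For $a,b \in P$, in either order, $\seg{a}{b}$ is the set of vertices from $a$ to $b$ inclusive. A function on $P$ is extended to $|P|$ linearly on each edge, without change of name.

A function $f \colon P \to Q$ between paths is \emph{simplicial} if $|f(i+1) - f(i)| \leq 1$ whenever $i,i+1 \in P$. In that case $f(\seg{a}{b}) \supseteq \seg{f(a)}{f(b)}$ for all $a,b \in P$.

A \emph{simplicial system} $\langle P_m,f_m \rangle$ consists of paths $P_m$ and simplicial maps $f_m \colon P_{m+1} \to P_m$, $m \geq 1$, not necessarily onto. Its \emph{limit} is the continuum
\[ \varprojlim \langle |P_m|,f_m \rangle = \Big\{ x \in \prod_m |P_m| : f_m(x_{m+1}) = x_m \textrm{ for all } m \Big\}. \]
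For $n < m$ put $f_n^m = f_n \circ \cdots \circ f_{m-1}$. A \emph{vertex thread} is a point of the limit all of whose coordinates are vertices. If $F$ is a set of vertex threads, we write $F_m = \{z_m : z \in F\}$.

\section{Reversals}
\label{sec:reversals}

\begin{defn}
Let $P$ be a path, $F \subseteq P$, and $\varphi \colon P \to \R$. A pair of vertices $a < b$ is an \emph{$F$-reversal} of $\varphi$ if there are $u,v \in F$ such that
\[ \varphi > \varphi(b) \textrm{ on } \seg{u}{a} \qquad \textrm{and} \qquad \varphi < \varphi(a) \textrm{ on } \seg{v}{b} .\]
We call $u$ an \emph{anchor} for $a$, and $v$ an anchor for $b$.
\end{defn}

When $F$ is a single point, this is essentially a negative radial departure in the sense of \cite{aah1}. The inequalities force $b \notin \seg{u}{a}$ and $a \notin \seg{v}{b}$, so
\begin{equation}
\label{eq:sides}
\seg{u}{a} \textrm{ lies to the left of } b, \quad \textrm{and} \quad \seg{v}{b} \textrm{ lies to the right of } a .
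\end{equation}
Also, a function without $F$-reversals is non-decreasing on $F$, since a point of $F$ may serve as its own anchor.

\begin{lem}
\label{lem:one-sided}
If $\varphi(y) \geq \varphi(u)$ whenever $u \in F$ and $y \geq u$, then $\varphi$ has no $F$-reversal.
\end{lem}

\begin{proof}
In a reversal we have $\varphi(u) > \varphi(b)$, and $u < b$ by \eqref{eq:sides}.
\end{proof}

A simplicial map $s \colon P \to J$ is an \emph{$F$-reduction} if it is onto and $s(x) \leq s(u) \leq s(y)$ whenever $u \in F$ and $x \leq u \leq y$. Such a map is also an $F'$-reduction for each $F' \subseteq F$.

\begin{lem}
\label{lem:cancel}
Let $s \colon P \to J$ be an $F$-reduction, and let $\varphi \colon J \to \R$. If $\varphi \circ s$ has no $F$-reversal, then $\varphi$ has no $s(F)$-reversal.
\end{lem}

\begin{proof}
Suppose $a < b$ is a reversal of $\varphi$ with anchors $s(u)$ and $s(v)$, where $u,v \in F$. Let $a'$ be a vertex in $s^{-1}(a)$ nearest to $u$. On $\seg{u}{a'}$ the map $s$ stays on one side of $s(u)$, and it reaches $a$ only at $a'$. Hence $s(\seg{u}{a'}) = \seg{s(u)}{a}$. In the same way choose $b' \in s^{-1}(b)$ with $s(\seg{v}{b'}) = \seg{s(v)}{b}$. Then $a',b',u,v$ satisfy the two inequalities in the definition of a reversal of $\varphi \circ s$.

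By \eqref{eq:sides} we have $s(u) < b = s(b')$, so $u < b'$. Since $b' \notin \seg{u}{a'}$, it follows that $a' < b'$. Thus $\varphi \circ s$ has an $F$-reversal.
\end{proof}

For a function $\varphi \colon P \to J$ between paths and a vertex $v \in P$, define
\[ D(\varphi,v) = \{ (\alpha,\beta) \in J \times J : \textrm{for some } b \in P, \ \varphi(b) = \beta \textrm{ and } \varphi < \alpha \textrm{ on } \seg{v}{b} \} .\]
If $f \colon P' \to P$ is simplicial and $v \in P'$, then the inclusion $\seg{f(v)}{f(b)} \subseteq f(\seg{v}{b})$ gives
\begin{equation}
\label{eq:D}
D(\varphi \circ f,v) \subseteq D(\varphi,f(v)) .
\end{equation}

\begin{lem}[Comparison]
\label{lem:compare}
Let $\varphi,\psi \colon P \to J$ satisfy $\varphi \leq \psi$, and suppose $D(\varphi,v) \subseteq D(\psi,v)$ for each $v \in F$. If $\psi$ has no $F$-reversal, then neither has $\varphi$.
\end{lem}

\begin{proof}
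Suppose $a < b$ is an $F$-reversal of $\varphi$ with anchors $u,v$. Then $(\varphi(a),\varphi(b))$ belongs to $D(\varphi,v)$, hence to $D(\psi,v)$. So there is $b' \in P$ with $\psi(b') = \varphi(b)$ and
\[ \psi < \varphi(a) \leq \psi(a) \quad \textrm{on } \seg{v}{b'} .\]
In particular $a \notin \seg{v}{b'}$. As $a < v$ by \eqref{eq:sides}, we get $a < b'$. Moreover
\[ \psi \geq \varphi > \varphi(b) = \psi(b') \quad \textrm{on } \seg{u}{a} .\]
Therefore $a < b'$ is an $F$-reversal of $\psi$.
\end{proof}

\section{Maximal lifts}
\label{sec:lifts}

The first Lemma is a version, for several points, of the radial contour factorization of \cite{aah1}. What matters is that the bound does not depend on $P$.

\begin{lem}
\label{lem:factor}
Let $f \colon P \to Q$ be simplicial, where $Q$ has $d$ edges, and let $F \subseteq P$ have at most $k$ elements. Then $f = t \circ s$, where $s \colon P \to J$ is an $F$-reduction, $t \colon J \to Q$ is simplicial, and $J$ has at most $2(k+1)(2d+1)d$ edges.
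\end{lem}

\begin{proof}
Call a subpath $\seg{a}{b}$ \emph{straight} if $f(\seg{a}{b}) = \seg{f(a)}{f(b)}$.

Suppose that $f(\seg{a}{b})$ has at most $j$ edges and that $f(a)$ is one of its ends. We show by induction on $j$ that $\seg{a}{b}$ can be cut into at most $2j+1$ straight pieces. This is clear if $f$ is constant on $\seg{a}{b}$. Otherwise, travelling from $a$ to $b$, let $c$ be the last vertex mapped to the end of $f(\seg{a}{b})$ opposite to $f(a)$, and let $c'$ be the last vertex mapped to either end. Then $\seg{a}{c}$ and $\seg{c}{c'}$ are straight. The image $f(\seg{c'}{b})$ has $f(c')$ as an end and has fewer than $j$ edges, so the inductive hypothesis applies to $\seg{c'}{b}$.

Now cut $P$ at the points of $F$, and cut each of the resulting pieces at a vertex where $f$ is largest on it. By the preceding paragraph, further cuts divide $P$ into at most $2(k+1)(2d+1)$ straight pieces. For a straight piece $\seg{a}{b}$ with $a \leq b$, take a copy of $\seg{f(a)}{f(b)}$, ordered from $f(a)$ to $f(b)$. Join these copies end to end to form $J$. Let $s$ act as $f$ from each piece onto its copy, and let $t$ return each copy to $Q$. Then $f = t \circ s$, and $s(x) \leq s(u) \leq s(y)$ whenever $x \leq u \leq y$ and $u$ is an end of a piece.
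\end{proof}

\begin{lem}
\label{lem:stable}
Let $\langle P_m,f_m \rangle$ be a simplicial system, $F$ a finite set of vertex threads, $n \geq 1$, and $M$ an infinite set of integers greater than $n$. There exist a path $J$, a simplicial map $t \colon J \to P_n$, a function $w \colon F \to J$, an infinite set $M' \subseteq M$, and simplicial maps $s_m,g_m \colon P_m \to J$ for $m \in M'$, such that:
\begin{enumerate}
\item $t \circ s_m = t \circ g_m = f_n^m$, and $s_m(z_m) = g_m(z_m) = w(z)$ for all $z \in F$;
\item $s_m$ is an $F_m$-reduction; and
\item $g_m \circ f_m^{m'}$ has no $F_{m'}$-reversal, for all $m < m'$ in $M'$.
\end{enumerate}
\end{lem}

\begin{proof}
Factor each $f_n^m$, $m \in M$, by Lemma~\ref{lem:factor}, using the set $F_m$ and normalizing $\min J = 0$. Call the reduction $s_m$. There are only finitely many possibilities for $J$, for $t$, and for the function $w \colon z \mapsto s_m(z_m)$. Hence these are the same for all $m$ in an infinite set $M'' \subseteq M$.

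For $m \in M''$, let $\mathcal{L}_m$ be the set of all simplicial maps $g \colon P_m \to J$ such that $t \circ g = f_n^m$ and $g(z_m) = w(z)$ for all $z \in F$. This set is finite and contains $s_m$. The vertexwise maximum of two of its members is simplicial and agrees at each vertex with one of them, so it is again a member. Thus $\mathcal{L}_m$ has a greatest element $g_m$, the \emph{maximal lift}.

If $z \in F$ and $y \geq z_m$, then
\[ g_m(y) \geq s_m(y) \geq s_m(z_m) = g_m(z_m) .\]
By Lemma~\ref{lem:one-sided}, $g_m$ has no $F_m$-reversal.

Since $F$ and $J$ are finite, there is an infinite set $M' \subseteq M''$ such that, for each $z \in F$, the set $D(g_m,z_m)$ is the same for all $m \in M'$. Let $m < m'$ belong to $M'$. Then $g_m \circ f_m^{m'} \in \mathcal{L}_{m'}$, so $g_m \circ f_m^{m'} \leq g_{m'}$. By \eqref{eq:D},
\[ D(g_m \circ f_m^{m'},z_{m'}) \subseteq D(g_m,z_m) = D(g_{m'},z_{m'}) \quad \textrm{for all } z \in F .\]
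Lemma~\ref{lem:compare} now gives (3).
\end{proof}

\begin{lem}
\label{lem:new system}
Let $X$ be the limit of a simplicial system $\langle P_m,f_m \rangle$, and let $F^1 \subseteq F^2 \subseteq \cdots$ be finite sets of vertex threads. Then $X$ can be identified with the limit of a simplicial system $\langle J_k,\varphi_k \rangle$ in such a way that these points remain vertex threads and, in the new coordinates, for every $k$:
\begin{enumerate}
\item $\varphi_k$ is one-to-one on $F^k_{k+1}$; and
\item $\varphi_k$ has no $F^k_{k+1}$-reversal.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n_1$ so that the points of $F^1$ have distinct $n_1$-th coordinates, and let $M_0$ be the set of positive integers. Given $n_k$ and $M_{k-1}$, apply Lemma~\ref{lem:stable} to $F^k$, $n_k$ and $\{m \in M_{k-1} : m > n_k\}$. Denote the resulting objects by $J_k$, $t_k$, $w_k$, $M_k$, $s^k_m$ and $g^k_m$. Choose $n_{k+1} \in M_k$ so large that the points of $F^{k+1}$ have distinct $n_{k+1}$-th coordinates, and put $G_k = g^k_{n_{k+1}}$.

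Since $t_k \circ G_k = f_{n_k}^{n_{k+1}}$, the continuum $X$ is the limit of
\[ P_{n_1} \xleftarrow{\ t_1\ } J_1 \xleftarrow{\ G_1\ } P_{n_2} \xleftarrow{\ t_2\ } J_2 \xleftarrow{\ G_2\ } \cdots .\]
Let $\varphi_k = G_k \circ t_{k+1}$. Then $x \mapsto \langle G_k(x_{n_{k+1}}) \rangle_{k \geq 1}$ is a homeomorphism of $X$ onto the limit of $\langle J_k,\varphi_k \rangle$ which takes vertex threads to vertex threads. The new $k$-th and $(k+1)$-st coordinates of $z \in F^k$ are $w_k(z)$ and $w_{k+1}(z)$. The points $t_k(w_k(z)) = z_{n_k}$, $z \in F^k$, are distinct, which proves (1).

For (2), take any $m \in M_{k+1}$. Then $n_{k+1} < m$, and both lie in $M_k$. By Lemma~\ref{lem:stable}(3), the map
\[ \varphi_k \circ s^{k+1}_m = G_k \circ f_{n_{k+1}}^m \]
has no reversal with respect to the set $\{z_m : z \in F^k\} \subseteq P_m$. The map $s^{k+1}_m$ is a reduction for this set and carries it onto $w_{k+1}(F^k)$. So Lemma~\ref{lem:cancel} yields (2).
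\end{proof}

\section{Embeddings of simplicial limits}
\label{sec:embed}

For a path $P$, let $R(P)$ be the rectangle $[\min P - 1, \max P + 1] \times [0,1]$. The next Lemma is a counterpart of \cite[Lemma~5]{anusic-hoehn}, whose hypothesis is expressed through ``removable visors''. We prove it directly, by moving markers along the path so that their values do not collide. Scheduling problems of a similar kind are studied in \cite{brightwell-winkler}.

\begin{lem}
\label{lem:draw}
Let $\varphi \colon P \to Q$ be simplicial, one-to-one on $F \subseteq P$, and without $F$-reversals. For each $\varepsilon > 0$ there is an embedding $h \colon R(P) \to R(Q)$ such that:
\begin{enumerate}
\item $\|h(x,0) - (\varphi(x),0)\| < \varepsilon$ for all $x \in |P|$; and
\item $h(u,0) = (\varphi(u),0)$ for all $u \in F$.
\end{enumerate}
\end{lem}

\begin{proof}
Form a path $V$ from $P$ by replacing each $u \in F$ with two adjacent vertices $u^- < u^+$, and adding a new first vertex $\ell$ and a new last vertex $r$. Let $c \colon V \smallsetminus \{\ell,r\} \to P$ be the natural non-decreasing surjection. Define $\psi_0 = \varphi \circ c$ on $V \smallsetminus \{\ell,r\}$, and put
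\[ \psi_0(\ell) = \min Q - \tfrac12, \qquad \psi_0(r) = \max Q + \tfrac12, \qquad \psi(x) = \psi_0(x) + \delta x .\]
Here $0 < \delta < 1$ is so small that $\psi$ is one-to-one on $V$ and $|\psi - \psi_0| < \frac14$. Let $E_0 = \{\ell,r\} \cup \{u^\pm : u \in F\}$.

The function $\psi$ has no $E_0$-reversal. Indeed, by \eqref{eq:sides}, a reversal $a < b$ of $\psi$ with anchors $u,v$ is also a reversal of $\psi_0$. Again by \eqref{eq:sides}, and because $\psi_0$ is least at $\ell$ and greatest at $r$, neither $\seg{u}{a}$ nor $\seg{v}{b}$ contains $\ell$ or $r$. So $c(a) < c(b)$ would be an $F$-reversal of $\varphi$.

Consider a family $\mathcal{B}$ of pairwise disjoint subpaths of $V$, each with at least two vertices, and let $E$ be the set of their ends. Call $\mathcal{B}$ \emph{admissible} if $\psi$ has no $E$-reversal $a < b$ with $a,b \in \bigcup \mathcal{B}$. In that case $\psi$ is strictly increasing on $E$. Deleting the edges $u^-u^+$ from $V$ leaves an admissible family $\mathcal{B}_0$ with set of ends $E_0$.

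Let $\mathcal{B}$ be admissible, and let $p$ be an end of $B \in \mathcal{B}$. Say that $p$ is \emph{rising} if $\psi$ is greater at the neighbour of $p$ in $B$ than at $p$, and \emph{falling} otherwise.
\begin{itemize}
\item If $p$ is rising, let $p^*$ maximize $\psi$ among those $x \in B$ for which $\psi \geq \psi(p)$ on $\seg{p}{x}$. Call $p$ \emph{free} if $\psi(q) \geq \psi(p^*)$ for all $q \in E$ with $q > p$.
\item If $p$ is falling, let $p^*$ minimize $\psi$ among those $x \in B$ for which $\psi \leq \psi(p)$ on $\seg{p}{x}$. Call $p$ \emph{free} if $\psi(q) \leq \psi(p^*)$ for all $q \in E$ with $q < p$.
\end{itemize}
In both cases $p^* \neq p$, and the values of $\psi$ on $\seg{p}{p^*}$ lie between $\psi(p)$ and $\psi(p^*)$.

\begin{claim}
\label{claim:free}
A non-empty admissible family has a free end.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:free}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:free})}
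Suppose not. Then the first point of $E$ is rising and the last is falling, so there are consecutive points $p < q$ of $E$ with $p$ rising and $q$ falling. Since neither is free and $\psi$ increases on $E$, we have $\psi(q) < \psi(p^*)$ and $\psi(q^*) < \psi(p)$. Hence $\psi > \psi(q^*)$ on $\seg{p}{p^*}$, and $\psi < \psi(p^*)$ on $\seg{q}{q^*}$. As $p^* \leq q$ and $p^* \notin \seg{q}{q^*}$, we have $p^* < q^*$. This pair is an $E$-reversal, contrary to admissibility.
\end{proof}

A \emph{move} at a free end $p$ of $B$ shortens $B$ so that $p^*$ becomes its end in place of $p$. If $p^*$ is the other end of $B$, the move deletes $B$ instead.

\begin{claim}
\label{claim:move}
The family $\mathcal{B}'$ obtained from an admissible family $\mathcal{B}$ by a move is admissible.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:move}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:move})}
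This is clear if $B$ is deleted. Otherwise the new set of ends is $E' = (E \smallsetminus \{p\}) \cup \{p^*\}$. Reversing the orders of both $V$ and $\R$ preserves reversals and interchanges rising and falling, so we may assume $p$ is rising. Suppose $a < b$ is an $E'$-reversal in $\bigcup \mathcal{B}'$, with anchors $u,v \in E'$. By moving $u$ towards $a$, we may assume that $u$ and $a$ lie in the same member of $\mathcal{B}'$.

If $v = p^*$, then $p$ also serves as an anchor for $b$, because $\psi \leq \psi(p^*) < \psi(a)$ on $\seg{p}{p^*}$. So in every case $b$ has an anchor in $E$. Since $\mathcal{B}$ is admissible, $a$ has none. Therefore $u = p^*$ and $\psi(b) \geq \psi(p)$, for if $\psi(b) < \psi(p)$ then $p$ would be an anchor for $a$.

It follows that $a \in B$ and $\psi \geq \psi(p)$ on $\seg{p}{a}$. By the choice of $p^*$,
\[ \psi(v) < \psi(a) \leq \psi(p^*) ,\]
and so $v \in E \smallsetminus \{p\}$. Now $v > a$ by \eqref{eq:sides}, and $a \in B$, so $v > p$ whichever end of $B$ the vertex $p$ is. This contradicts the freeness of $p$.
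\end{proof}

Each move removes at least one edge, so finitely many moves lead from $\mathcal{B}_0$ to the empty family. Perform them one after another during the time interval $[0,\delta]$, as follows. Initially there is a marker at each point of $E_0$. During a move, the marker at $p$ slides along $|V|$ to $p^*$ at constant speed while the others wait. When a member is deleted, its two markers have met, and both are removed. A marker at $x$ at time $\tau$ draws the point $(\psi(x),\tau)$.

Consider a move at a rising end $p$. The value of $\psi$ at the moving marker stays in $[\psi(p),\psi(p^*)]$, and equals $\psi(p^*)$ only at the last moment. The markers to its left have values less than $\psi(p)$. Those to its right have values at least $\psi(p^*)$, with equality only for a marker at $p^*$. Falling ends behave symmetrically. Thus the curves drawn by the markers are pairwise disjoint, except that the two curves belonging to a member of $\mathcal{B}_0$ share their final point.

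Since $\psi$ increases on $E_0$, these curves and the segments $S_u = [\psi(u^-),\psi(u^+)] \times \{0\}$, $u \in F$, form an arc $\Gamma \subset R(Q)$ from $(\psi(\ell),0)$ to $(\psi(r),0)$. Recording the position of the marker, and mapping $S_u$ linearly onto $[u^-,u^+]$, defines a monotone surjection $\lambda \colon \Gamma \to |V|$. The first coordinate on $\Gamma$ equals $\psi \circ \lambda$.

Take a partition of $|P|$ of mesh less than $\delta$ which includes $F$. For each partition point $x$ choose $e(x) \in \Gamma$ with $c(\lambda(e(x))) = x$, taking $e(u)$ to be the midpoint of $S_u$ for $u \in F$. These points occur along $\Gamma$ in their natural order, so $e$ extends to an embedding $e \colon |P| \to \Gamma$. The map $c \circ \lambda \circ e$ sends each interval of the partition to itself. Hence $\|e(x) - (\varphi(x),0)\| \leq C\delta$ for all $x \in |P|$, where $C$ does not depend on $\delta$.

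Join the ends of $\Gamma$ to the adjacent lower corners of $R(Q)$ along the bottom side, and add the other three sides. The result is a simple closed curve bounding a disk $\Delta \subseteq R(Q)$. The map $(x,0) \mapsto e(x)$ extends to a homeomorphism $\partial R(P) \to \partial \Delta$, and then, by the Schoenflies theorem, to a homeomorphism $R(P) \to \Delta$.

Finally, the values $\varphi(u)$, $u \in F$, are distinct. So for small $\delta$ we may compose with a homeomorphism of $R(Q)$, close to the identity and changing only first coordinates, which takes $e(u)$ to $(\varphi(u),0)$ for each $u \in F$. This gives $h$.
\end{proof}

\begin{thm}
\label{thm:simplicial}
Any countable set $Z$ of vertex threads in the limit $X$ of a simplicial system can be made accessible.
\end{thm}

\begin{proof}
Write $Z$ as the union of finite sets $F^1 \subseteq F^2 \subseteq \cdots$, and use the coordinates given by Lemma~\ref{lem:new system}. We pass to a limit of embeddings in the manner of Anderson and Choquet \cite{anderson-choquet}.

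Let $H_1 \colon R(J_1) \to \R^2$ be the inclusion. Given an embedding $H_k \colon R(J_k) \to \R^2$, define $\Omega_k \colon X \to \R^2$ by $\Omega_k(x) = H_k(x_k,0)$. On the compact set
\[ \big\{ (x,y) \in X \times X : \max_{j \leq k} |x_j - y_j| \geq 1/k \big\} \]
we have $x_k \neq y_k$, so $\|\Omega_k(x) - \Omega_k(y)\|$ has a lower bound $\eta_k \in (0,1]$ there. Apply Lemma~\ref{lem:draw} to $\varphi_k$ and $F^k_{k+1}$ to get $h_k \colon R(J_{k+1}) \to R(J_k)$, and let $H_{k+1} = H_k \circ h_k$. As $H_k$ is uniformly continuous, we can arrange that
\[ \|\Omega_{k+1}(x) - \Omega_k(x)\| \leq 2^{-k-2} \min_{j \leq k} \eta_j \quad \textrm{for all } x \in X .\]
The maps $\Omega_k$ then converge uniformly to a map $\Omega$ which is within $\eta_k/4$ of $\Omega_k$ for every $k$. Hence $\Omega$ is one-to-one, and so is an embedding.

The closed disks $\Delta_k = H_k(R(J_k))$ are nested, so each contains $\Omega(X)$. If $z \in F^k$, then $h_j(z_{j+1},0) = (z_j,0)$ for all $j \geq k$, and therefore $\Omega(z) = \Omega_k(z) \in \partial \Delta_k$. By the Schoenflies theorem, some arc meets $\Delta_k$, and hence $\Omega(X)$, exactly in $\Omega(z)$.
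\end{proof}

\section{Countable sets}
\label{sec:countable}

We now show that the simplicial case implies the general one. For earlier work on presenting continua as monotone images of special inverse limits, see Rogers \cite{rogers1973}.

\begin{lem}
\label{lem:cover}
For each non-degenerate arc-like continuum $X$ there are a simplicial system, with limit $X'$, and a continuous surjection $\pi \colon X' \to X$ such that each fibre $\pi^{-1}(x)$ is a continuum containing a vertex thread.
\end{lem}

\begin{proof}
Pull back fine chains of overlapping closed intervals under maps of $X$ onto $[0,1]$ with small fibres. This gives closed covers $\{C_m(i) : i \in P_m\}$, indexed by paths and with mesh $\mu_m \to 0$, such that the interiors of the sets $C_m(i)$ cover $X$, and $C_m(i) \cap C_m(j) \neq \emptyset$ exactly when $|i-j| \leq 1$. Using Lebesgue numbers, we may assume that each cover refines the previous one. Choose $f_m \colon P_{m+1} \to P_m$ with $C_{m+1}(i) \subseteq C_m(f_m(i))$. Each $f_m$ is simplicial. Let $X'$ be the limit of this system.

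For $y \in X'$, the compact sets $C_m(\lfloor y_m \rfloor) \cup C_m(\lceil y_m \rceil)$ are nested and have diameter at most $2\mu_m$. Let $\pi(y)$ be their common point. If $|y_m - y'_m| < 1$, then $\pi(y)$ and $\pi(y')$ are within $4\mu_m$ of each other, so $\pi$ is continuous.

Fix $x \in X$. The set $P_m(x) = \{i : x \in C_m(i)\}$ consists of one vertex or two adjacent vertices, and $f_m(P_{m+1}(x)) \subseteq P_m(x)$. The limit $K$ of this subsystem is a continuum which contains a vertex thread, and $K \subseteq \pi^{-1}(x)$.

Conversely, let $\pi(y) = x$. If $y_m$ is a vertex, then $y_m \in P_m(x)$. Otherwise $y_m$ is interior to an edge; let $i$ be either end of it. For each $m' > m$, the point $y_{m'}$ is interior to an edge with an end $i'$ which maps to $i$. The set $C_{m'}(i') \subseteq C_m(i)$ lies within $2\mu_{m'}$ of $x$. As $C_m(i)$ is closed, $i \in P_m(x)$. Thus $y \in K$.
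\end{proof}

\begin{thm}
\label{thm:countable}
Every countable subset $Z$ of an arc-like continuum $X$ can be made accessible.
\end{thm}

\begin{proof}
We may assume $X$ is non-degenerate. Take $\pi \colon X' \to X$ from Lemma~\ref{lem:cover}, and choose a vertex thread $z' \in \pi^{-1}(z)$ for each $z \in Z$. By Theorem~\ref{thm:simplicial}, we may assume that $X' \subset \R^2$ and that for each $z \in Z$ some arc $A_z$ meets $X'$ exactly in $z'$.

Decompose $\R^2$ into the fibres of $\pi$ and the single points outside $X'$. The saturation of a closed set $A$ is the closed set $A \cup \pi^{-1}(\pi(A \cap X'))$, so the decomposition is upper semi-continuous. Its elements do not separate the plane, because $X'$ is arc-like. By Theorem~\ref{thm:moore}, the quotient map may be regarded as a map $q \colon \R^2 \to \R^2$. On $X'$ we have $q = \Omega \circ \pi$ for an embedding $\Omega \colon X \to \R^2$. Since $q$ is one-to-one on $A_z$, the set $q(A_z)$ is an arc, and it meets $\Omega(X)$ exactly in $\Omega(z)$.
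\end{proof}

\section{Uncountable sets}
\label{sec:uncountable}

In any embedding of an arc-like continuum, accessibility passes to limits taken along small subcontinua.

\begin{lem}
\label{lem:closed}
Let $X \subset \R^2$ be an arc-like continuum and $x \in X$. If $x$ lies in subcontinua of arbitrarily small diameter which contain accessible points, then $x$ is accessible.
\end{lem}

\begin{proof}
By an \emph{access arc} to $K \subseteq X$ we mean an arc with one endpoint in $K$ which is otherwise disjoint from $X$.

\begin{claim}
\label{claim:two}
Let $U \subseteq \R^2$ be open, let $K \subseteq X \cap U$ be a continuum, and let $A_1,A_2,A_3 \subset U$ be access arcs to $K$. Then two of the sets $A_i \smallsetminus X$ lie in the same component of $U \smallsetminus X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:two}]
\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:two})}
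Suppose not. By Theorem~\ref{thm:moore}, there is a quotient map $q \colon \R^2 \to \R^2$ collapsing just $K$ to a point $o$. The arcs $q(A_i)$ meet pairwise only in $o$, and by the Schoenflies theorem we may take them to be straight segments. They cut a small closed round disk about $o$, contained in $q(U)$, into three closed sectors $S_1,S_2,S_3$.

By our supposition, $q(X) \cap S_i$ separates $S_i$ between the outer endpoints of its two radii. A disk is unicoherent and locally connected, so some component $L_i$ of $q(X) \cap S_i$ already separates these two points (see \cite[\S57]{kuratowski}). Then $L_i$ meets the union of the two radii, and so contains $o$. It is non-degenerate, since no point separates a disk. Also $L_i \cap L_j = \{o\}$ for $i \neq j$. The three subcontinua $q^{-1}(L_i)$ of $X$ contradict \ref{T}.
\end{proof}

Choose subcontinua $K_n \ni x$ with diameters tending to $0$, and access arcs $A_n$ to $K_n$. Let $U_j$ be the open disk of radius $1/j$ about $x$. For large $n$ we have $K_n \subset U_j$, and a terminal part of $A_n \smallsetminus X$ lies in a component $V_j(n)$ of $U_j \smallsetminus X$. Applying Claim~\ref{claim:two} to unions of three of the $K_n$, we see that for fixed $j$ at most two components occur in this way.

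So there are infinite sets $N_1 \supseteq N_2 \supseteq \cdots$ such that $V_j(n)$ equals a fixed component $V_j$ for all $n \in N_j$. Then $V_{j+1}$ meets $V_j$, and hence $V_{j+1} \subseteq V_j$. Pick $y_j \in V_j$, and join $y_j$ to $y_{j+1}$ by a curve in $V_j$. These curves together with $x$ form a continuous image of $[0,1]$ which meets $X$ only in $x$. It contains an arc from $y_1$ to $x$.
\end{proof}

\begin{thm}
\label{thm:suslinean}
If $X$ is an arc-like continuum and $Z \subseteq X$ is Suslinean in $X$, then $Z$ can be made accessible.
\end{thm}

\begin{proof}
Assume $X$ is non-degenerate. For each $j \geq 1$, let $\mathcal{K}_j$ be a maximal family of pairwise disjoint non-degenerate subcontinua which meet $Z$ and have diameter less than $1/j$. Each $\mathcal{K}_j$ is countable. By Theorem~\ref{thm:countable}, we can embed $X$ so that every member of every $\mathcal{K}_j$ contains an accessible point.

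Let $z \in Z$ and $j \geq 1$. Some non-degenerate subcontinuum of diameter less than $1/j$ contains $z$, and by maximality it meets a member of $\mathcal{K}_j$. So $z$ and an accessible point lie in a subcontinuum of diameter less than $2/j$. By Lemma~\ref{lem:closed}, $z$ is accessible.
\end{proof}

The converse holds apart from points of one special kind.

\begin{defn}
\label{defn:end}
A point $z \in Z \subseteq X$ is an \emph{isolated end} of $Z$ if, for some $\varepsilon > 0$, the subcontinua of $X$ which contain $z$ and have diameter less than $\varepsilon$ are totally ordered by inclusion and contain no other point of $Z$.
\end{defn}

\begin{thm}
\label{thm:converse}
Let $X$ be an arc-like continuum. If $Z \subseteq X$ can be made accessible, then the set of points of $Z$ which are not isolated ends of $Z$ is Suslinean in $X$. Consequently, a set with at most countably many isolated ends can be made accessible if and only if it is Suslinean in $X$.
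\end{thm}

\begin{proof}
Assume $X \subset \R^2$ is non-degenerate and each point of $Z$ is accessible. Apply Theorem~\ref{thm:rays} with $\Phi(0) = \infty$. The outer halves of suitable radii give pairwise disjoint access arcs $W_z$ to the points $z \in Z$.

Suppose there are uncountably many pairwise disjoint non-degenerate subcontinua $L_i$, each containing a point $z_i \in Z$ which is not an isolated end. We may assume that all $L_i$ have diameter greater than $3\varepsilon$, for some $\varepsilon > 0$. By Definition~\ref{defn:end}, there is a subcontinuum $K_i \ni z_i$ of diameter less than $\varepsilon$ such that either:
\begin{enumerate}[label=(\alph*)]
\item $K_i = A \cup B$, where $A,B$ are continua containing $z_i$ and neither contains the other; or
\item some proper subcontinuum $A$ of $K_i$ contains $z_i$ and another point $z_i' \in Z$.
\end{enumerate}
In (b), $K_i$ is obtained by slightly enlarging a sufficiently small $A$. In case (a) the set $K_i \cup W_{z_i}$ is a triod, with $N = A \cap B$. In case (b) the set $K_i \cup W_{z_i} \cup W_{z_i'}$ is a triod, with $N = A$.

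Suppose $K_i$ met both $K_j$ and $K_k$, with $i,j,k$ distinct. The continuum $K = K_i \cup K_j \cup K_k$ would have diameter less than $3\varepsilon$, and then $K \cup L_i$, $K \cup L_j$, $K \cup L_k$ would contradict \ref{T}. Hence uncountably many of the $K_i$ are pairwise disjoint. So are the corresponding triods, contrary to Theorem~\ref{thm:triods}.

The last assertion follows from Theorem~\ref{thm:suslinean}, since adding countably many points to a set which is Suslinean in $X$ preserves that property.
\end{proof}

\begin{cor}
\label{cor:unions}
Let $X$ be a non-degenerate arc-like continuum.
\begin{enumerate}
\item A union of non-degenerate subcontinua of $X$ can be made accessible if and only if it is Suslinean in $X$.
\item A union of countably many subcontinua of $X$ can be made accessible if and only if each of them is a Suslinean continuum.
\item If $X$ is indecomposable, the union of a collection $\mathcal{C}$ of its composants can be made accessible if and only if $\mathcal{C}$ is countable and every continuum contained in a member of $\mathcal{C}$ is Suslinean.
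\end{enumerate}
\end{cor}

\begin{proof}
A union of non-degenerate continua has no isolated ends, which gives (1).

If $K$ is a subcontinuum, then by \ref{T} at most two members of a disjoint family of subcontinua can meet $K$ without being contained in it. So $K$ is Suslinean in $X$ exactly when it is a Suslinean continuum. Being Suslinean in $X$ is preserved by countable unions, and (2) follows from (1) and Theorem~\ref{thm:suslinean}.

For (3), recall that the composants of an indecomposable continuum are pairwise disjoint, and that each is a countable union of non-degenerate subcontinua. Necessity now follows from (1), and sufficiency from (2).
\end{proof}

For the single subcontinuum $X$, part (2) is the theorem of Minc and Transue \cite{minc-transue}. The necessity of countability in (3) is due to Mazurkiewicz \cite{mazurkiewicz}.

We finish with two examples marking the limits of these results. The first shows that sets with uncountably many isolated ends can behave in either way.

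\begin{example}
Let $C$ be the middle-thirds Cantor set. Let $X$ consist of $C \times [0,1]$ together with the segment from $(a,1)$ to $(b,0)$ for each bounded complementary interval $(a,b)$ of $C$. Collapsing horizontally the part of $X$ over each interval of the $n$-th stage of $C$ maps $X$ onto an arc with fibres of diameter at most $3^{-n}$, so $X$ is arc-like. The set $C \times \{0\}$ is accessible from below, although it is not Suslinean in $X$.

On the other hand, let $Z$ contain exactly one point from each composant of the pseudo-arc. Every point of $Z$ is an isolated end. This set cannot be made accessible, because every non-degenerate indecomposable plane continuum has a composant without accessible points \cite{mazurkiewicz}.
\end{example}

\begin{example}
\label{ex:circle}
There is a planar inverse limit of circles $Y$ with a point $y$ which cannot be made accessible.

Let $c_m = 10^m$. Define a map $G_m \colon \R \to \R$ by requiring that $G_m(u) = -4c_m u$ on $[-\frac14,\frac14]$, that $G_m$ be linear on $[\frac14,\frac34]$, and that $G_m(u+1) = G_m(u) + 1$. Then $|G_m(u) - u| \leq c_m + 1$ for all $u$. Let $Y$ be the inverse limit of the induced maps of $\R/\mathbb{Z}$, and let $y = \langle 0,0,\ldots \rangle$. The bonding maps have degree one, so $Y$ embeds in the plane by a theorem of Bing \cite{bing1962}.

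For $u \in [-\frac14,\frac14]$, let $\gamma_m(u)$ be the point of $Y$ whose coordinates, starting from the $(m+1)$-st, are
\[ u, \quad \frac{u}{-4c_{m+1}}, \quad \frac{u}{(-4c_{m+1})(-4c_{m+2})}, \quad \ldots .\]
The arcs $A_m = \gamma_m([0,\frac14])$ and $B_m = \gamma_m([-\frac14,0])$ meet only in $y$, and
\begin{equation}
\label{eq:swap}
A_m \subset B_{m+1}, \qquad B_m \subset A_{m+1} .
\end{equation}

Suppose $Y$ is embedded in the Riemann sphere with $y$ accessible. The group $\check{H}^1(Y;\mathbb{Z}) \cong \mathbb{Z}$ is generated by the first projection $p \colon Y \to \R/\mathbb{Z}$. By Alexander duality, $Y$ has two complementary domains. Place $0$ and $\infty$ in different domains, with $y$ accessible from that of $\infty$. Then $\frac{1}{2\pi}\arg$ is also a generator. After a reflection if necessary, it is homotopic to $p$ on $Y$, and so differs from $p$ by a continuous real-valued function. Choose an arc $W$ from $y$ to $\infty$ which meets $Y$ only in $y$ and eventually has constant argument.

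Pass to the universal cover of $\mathbb{C} \smallsetminus \{0\}$, with horizontal coordinate $\theta = \frac{1}{2\pi}\arg$ and vertical coordinate the logarithm of the modulus. Lift $W \smallsetminus \{\infty\}$, $A_m$ and $B_m$ from one fixed lift $\tilde{y}$ of $y$, obtaining $\tilde{W}$, $\tilde{A}_m$ and $\tilde{B}_m$. The function $\theta$ is bounded on $\tilde{W}$. At the lift of $\gamma_m(u)$, it differs from $G_1 \circ \cdots \circ G_m(u)$ by at most a constant $C$ independent of $m$ and $u$. Hence at that point
\[ |\theta + 4c_m u| \leq d_m, \qquad \textrm{where } d_m = C + \sum_{j < m} (c_j + 1) .\]

Since $c_m - 2d_m \to \infty$, for large $m$ a leftmost point of $\tilde{A}_m$ lies strictly to the left of $\tilde{B}_m \cup \tilde{W}$, and a rightmost point of $\tilde{B}_m$ lies strictly to the right of $\tilde{A}_m \cup \tilde{W}$. Follow $\tilde{A}_m$ and $\tilde{B}_m$ from $\tilde{y}$ to these points, and continue horizontally to the left and right respectively. With $\tilde{W}$ this gives three rays, disjoint except at $\tilde{y}$, which eventually run straight up, left and right. Therefore $\tilde{W},\tilde{A}_m,\tilde{B}_m$ leave $\tilde{y}$ in counterclockwise order for every large $m$. But by \eqref{eq:swap} this order is reversed on passing from $m$ to $m+1$, a contradiction.
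\end{example}

\end{document}
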